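\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\numberwithin{equation}{section}

\newcommand{\CPb}{\overline{\mathbf{CP}}{}^{\,2}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\e}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Rational Blowdowns by a Dimension Count}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A surgery on smooth $4$-manifolds is most useful when its effect on their invariants is known. The rational blowdown of Fintushel and Stern \cite{FS} is a leading example. It removes a chain $C_p$ of $p-1$ spheres from a $4$-manifold $X$ and inserts a rational ball $B_p$, producing a manifold $X_p$. The central result of \cite{FS} is a formula, depending only on $p$, which gives the Donaldson series of $X_p$ in terms of derivatives of the Donaldson series of $X$. From it Fintushel and Stern deduced the following, which Kronheimer and Mrowka had predicted.

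\begin{mainthm}\label{main}
Let $n\ge2$, and let $p,q\ge1$ be coprime. The simply connected elliptic surface $E(n;p,q)$, with $p_g=n-1$, fiber class $f$ and multiple fibers $f_p=f/p$ and $f_q=f/q$, has Donaldson series
\[ \D_{E(n;p,q)}=\exp(Q/2)\,\frac{\sinh^n(f)}{\sinh(f_p)\sinh(f_q)}. \]
\end{mainthm}

This paper gives a short proof of both results. The blowdown formula (Theorem~\ref{basic}) comes out in closed form. A basic class of $X$ contributes to $X_p$ when its restriction to $C_p$ is one of $p$ explicit vectors, and its coefficient is then multiplied by $2^{p-1}$. Theorem~\ref{main} follows by summing a geometric series.

The proof in \cite{FS} stretches $X$ along the lens space $L=\partial C_p$. It requires index computations for the reducible instantons on $C_p$, Taubes' equivariant gluing theory, and a double induction over the flat connections on $L$. It leaves the coefficients of the formula undetermined, so that Theorem~\ref{main} needs a further argument with Kirby calculus and iterated logarithmic transforms. A later route to Theorem~\ref{main} is the proof of Witten's conjecture for projective surfaces by G\"ottsche, Nakajima and Yoshioka \cite{GNY}, which rests on Mochizuki's formula and on instanton counting.

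We use none of this. We cut along $Y\#L$, where $Y$ is a $3$-manifold on which the bundle has no reducible flat connection, so that ordinary Floer theory applies. By Floer's exact triangle, the Floer homology of $Y\#L$ is at most $p^2$ times as large as that of $Y$. A single example, a copy of $C_p$ in $\#2p\,\CPb$, already attains this bound. So it suffices to check the blowdown formula in that example, where it is an identity between two sums over sign vectors. The gauge theory that we quote is listed in \S4, and none of it concerns rational blowdowns. For Theorem~\ref{main} we also take as known, as does \cite{FS}, the series of the surfaces $E(n)$ without multiple fibers.

Several of the ideas have precedents. Connected sum with $Y=T^3$ is the framed instanton homology of Kronheimer and Mrowka \cite{KMframed}, whose rank for lens spaces was computed by Scaduto \cite{Sc}. The closest work is that of Alfieri, Baldwin, Dai and Sivek \cite{ABDS}. Using the decomposition theorem of \cite{BS}, they show among other things that the framed homology of a lens space is spanned by relative invariants of its plumbing. The passage to closed manifolds through a blown-up surface of square zero follows Mu\~noz \cite{M1,M2}. Determining a universal formula from examples is a method of \cite{FS} itself.

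The paper is arranged as follows. In \S2 we describe $B_p$, and in \S3 we identify two rational blowdowns. In \S4 we collect the results we quote. The blowdown formula is proved in \S5, and Theorem~\ref{main} in \S6.

\section{The Topology of the Rational Ball}

Fix $p\ge2$. Let $C_p$ be the linear plumbing of spheres $u_1,\dots,u_{p-1}$ with
\[ u_1^2=-(p+2),\qquad u_2^2=\dots=u_{p-1}^2=-2,\qquad u_i\cdot u_{i+1}=1. \]
(The numbering in \cite{FS} runs the other way.) Its boundary $L$ is a lens space with $H_1(L;\Z)=\Z_{p^2}$. We use the basis $v_i=u_1+\dots+u_i$ of $H_2(C_p;\Z)$.

In the ruled surface $\F_{p-1}$, the negative section $s_-$ meets a section $A$ of square $p+1$ in one point. As in \cite{FS}, we define $B_p$ to be the complement of an open regular neighborhood of $A\cup s_-$. We shall also use its description as a Milnor fiber, due to Wahl \cite{W}. Let the group $G$ of $p$th roots of unity act on $\C^3$ by $(\zeta z_1,\zeta^{-1}z_2,\zeta z_3)$, and put
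\[ M_\tau=\{z_1z_2-z_3^p=\tau\}/G. \]

\begin{lem}\label{ball}
The minimal resolution of the singularity $M_0$ is $C_p$, and the Milnor fiber of its smoothing $M_\tau$ is $B_p$. Every orientation-preserving diffeomorphism of $L$ extends over $B_p$.
\end{lem}

\begin{proof}
The map $(a,b)\mapsto(a^p,b^p,ab)$ identifies $M_0$ with the quotient of $\C^2$ by $\Z_{p^2}$ acting with weights $(1,p-1)$. The continued fraction $p^2/(p-1)=[p+2,2,\dots,2]$ gives the resolution.

The surface $M_1$ is the complement of the curve $z_1z_2=z_3^p$ in the weighted projective plane $\mathbf P(1,p-1,1)$. Blowing up the point $[0:1:0]$ of this curve gives $\F_{p-1}$, with exceptional curve $s_-$. The proper transform is the section $z_2=z_3^p/z_1$, which meets $s_-$ once and so has square $p+1$. By weighted homogeneity the Milnor fiber is the complement in $M_1$ of a collar of infinity, and this is $B_p$.

By Bonahon's theorem \cite{Bo}, an orientation-preserving diffeomorphism of this lens space is isotopic to the identity or to complex conjugation. Both extend over $M_\tau$ for real $\tau$.
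\end{proof}

For $C_p\subset X$, write $X^*=X\setminus\operatorname{int}C_p$. The \emph{rational blowdown} $X_p=X^*\cup_LB_p$ is well defined by the lemma. From now on homology has rational coefficients unless others are shown. Then $H_2(X_p)=H_2(X^*)$ is the orthogonal complement of $H_2(C_p)$ in $H_2(X)$. Since $C_p$ is negative definite, a homology orientation of $X$ determines one of $X_p$, and we always use that one.

\section{Two Examples of Rational Blowdowns}

In both examples $e_1,\dots,e_{p-1}$ are exceptional classes and $e=\sum e_i$.

\medskip\noindent{\bf Example 1.} A negative definite model

\smallskip
Let $N=\#2p\,\CPb$, with exceptional classes $e_1,\dots,e_{p-1},g_0,\dots,g_p$, and put $g=\sum g_j$. The next lemma uses an embedding of $B_p$ in a disk bundle, of the kind found by Khodorovskiy \cite{Kh}; see also \cite{PPS}.

\begin{lem}\label{model}
There is an embedding $C_p\subset N$ with $v_i=-g-e_i$ such that $N_p\cong\#(p+1)\CPb$. The classes $y_j=e-g_j$ form a basis of $H_2(N^*)$. The exceptional classes $h_0,\dots,h_p$ of $N_p$ can be ordered and oriented so that $y_j=h-h_j$, where $h=\sum h_j$.
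\end{lem}

\begin{proof}
In $\F_{p+1}$ take the negative section $\sigma$, a disjoint section $A$, and two fibers $F,F'$. Blow up $\sigma\cap F$. Then blow up $p-2$ more times, always where $F$ meets the newest exceptional curve. We get a toric surface whose cycle of invariant curves is
\[ A,\ F,\ e_{p-1},\ u_{p-1},\ \dots,\ u_1,\ F', \]
where $u_1=\sigma-e_1$ and $u_i=e_{i-1}-e_i$ for $i>1$. Cut the moment polygon along an arc from the edge of $e_{p-1}$ to the edge of $F'$. This splits the surface into $C_p$ and a regular neighborhood of $A\cup F$. Since $A^2=p+1$ and $F^2=-(p-1)$, the definition of $B_p$ shows that the rational blowdown is $\F_{p-1}$, with $A$ again a section.

In both $\F_{p+1}$ and $\F_{p-1}$, the complement of a tubular neighborhood of $A$ is the disk bundle $U$ of Euler number $-(p+1)$, attached by an isomorphism of circle bundles. So the rational blowdown of $C_p\subset U\#(p-1)\CPb$ is diffeomorphic to $U$ relative to the boundary. Embed $U$ in $\#(p+1)\CPb$ as a neighborhood of a sphere in the class $\sigma=-g$. This proves the first assertion.

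The $y_j$ are a basis of the lattice $K\subset H_2(N;\Z)$ orthogonal to the $v_i$. The $v_i$ span a primitive sublattice, so $K$ has discriminant group $\Z_{p^2}$. This group has only one subgroup of order $p$. Hence $H_2(N_p;\Z)$ is the only unimodular lattice in $K\otimes\Q$ containing $K$. Now $y_i\cdot y_j=-(p-1)-\delta_{ij}$. So the vectors $h_j=\frac1p\sum_iy_i-y_j$ satisfy $h_i\cdot h_j=-\delta_{ij}$ and $y_j=h-h_j$. They therefore span $H_2(N_p;\Z)$, and up to sign they are its only classes of square $-1$.
\end{proof}

\noindent{\bf Example 2.} The logarithmic transform

\smallskip
This example is needed only in \S6. Fintushel and Stern obtained it by Kirby calculus. We read it off from a degeneration of the kind classified by Kawamata \cite{Ka}.

\begin{lem}\label{log}
Let $S$ be a relatively minimal complex elliptic surface with fiber class $f$ and with a nodal fiber (type $I_1$). There is an embedding $C_p\subset S\#(p-1)\CPb$ with $v_i=f-e-e_i$ whose rational blowdown is a logarithmic transform of $S$ of order $p$, with the same fiber class $f$.
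\end{lem}

\begin{proof}
A neighborhood $S'$ of the nodal fiber is the Tate curve over a disk, with fibers $\C^*/t^{\Z}$ for $t\ne0$ (see \cite[Chapter V]{BHPV}). The group $\C^*$ acts on $S'$ by translation in the fibers. Near the node, $t=z_1z_2$ and the action is $(\zeta z_1,\zeta^{-1}z_2)$. For small $\tau$ put
\[ S'_\tau=\{(s,z_3)\in S'\times\C:\ t(s)-z_3^p=\tau\}/G, \]
where $G$ acts diagonally. The map $(s,z_3)\mapsto z_3^{-1}\cdot s$ identifies $S'_\tau\setminus\{z_3=0\}$ with $S'\setminus t^{-1}(\tau)$. Use it to glue $S'_\tau$ to $S\setminus t^{-1}(\tau)$, and call the result $S_\tau$. For $\tau\ne0$ this is Kodaira's definition of a logarithmic transform of order $p$ along the fiber $t^{-1}(\tau)$.

The $S_\tau$ form a proper family, which is constant outside $S'$. It is a submersion except at one point of $S_0$, and near that point it is the family $M_\tau$. By Ehresmann's theorem and Lemma~\ref{ball}, $S_\tau$ is the rational blowdown of the minimal resolution $X$ of $S_0$.

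The fiber of $X$ over $t=0$ is a cycle. It consists of the chain $C_p$ and the proper transform $E$ of $\{z_3=0\}$, which joins the two ends of the chain. The gluing map is monomial in the toric charts of the Tate curve, so $X$ is bimeromorphic to $S$ over the base. By uniqueness of relatively minimal models, $X$ blows down to $S$. The order of the contractions is forced: first $E$, then $u_{p-1},\dots,u_2$. Reading it backwards gives $u_1=f-2e_1-e_2-\dots-e_{p-1}$ and $u_i=e_{i-1}-e_i$ for $i>1$. Thus $v_i=f-e-e_i$.
\end{proof}

\section{The Donaldson Series and Floer Homology}

For a connected oriented $4$-manifold $X$, let $\A(X)=\C[x]\otimes\Sym H_2(X)$. The point class $x$ has degree $2$, and $H_2(X)$ has degree $1$. Suppose that $X$ is closed and homology oriented, with $b_1=0$ and $b^+\ge3$ odd. Each $c\in H_2(X;\Z)$ then gives a Donaldson invariant $D_{X,c}:\A(X)\to\C$, which is supported in a single degree mod $4$. We write $D_X=D_{X,0}$. The manifold has \emph{simple type} if $D_X((x^2-4)z)=0$ for all $z$; the condition with any other $c$ is equivalent \cite{KM}. The \emph{Donaldson series} is
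\[ \D_X(\alpha)=D_X\big((1+\tfrac x2)\exp\alpha\big),\qquad\alpha\in H_2(X). \]
We quote three facts about closed manifolds.

\smallskip\noindent{\bf The blowup formula} \cite{FSblowup}. There is a series $\beta(x,t)=\sum\beta_k(x)t^k/k!$ in $\Q[x][[t]]$, even in $t$, with $\beta_0=1$ and $\beta(2,t)=\exp(-t^2/2)\cosh t$, such that
\begin{equation}\label{blowup}
D_{X\#\CPb,\,c}(E^kz)=D_{X,c}(\beta_k(x)z),\qquad D_{X\#\CPb,\,c+E}(Ez)=D_{X,c}(z)
\end{equation}
for all $X$, $c$ and $z\in\A(X)$. Here $E$ is the exceptional class. As noted in \cite[\S1]{FSblowup}, $X$ need not be simply connected.

\smallskip\noindent{\bf Finite type} \cite{M2}. For every $X$ there is a $k$ such that $D_X((x^2-4)^kz)=0$ for all $z$.

\smallskip\noindent{\bf The structure theorem} \cite{KM,FSstructure}. If $X$ is simply connected and of simple type, then $\D_X$ is a finite sum $\exp(Q/2)\sum a_s\exp(\kappa_s)$. Here $Q(\alpha)=\alpha\cdot\alpha$, and the \emph{basic classes} $\kappa_s\in H_2(X;\Z)$ act by intersection.

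\smallskip
Next, let $Y$ be a closed, connected, oriented $3$-manifold and $\lambda\subset Y$ an oriented multicurve. The pair is \emph{admissible} if $\lambda$ meets some closed oriented surface an odd number of times. It then has a finite-dimensional instanton Floer homology $I(Y,\lambda)$ over $\C$. We use the $U(2)$ bundle with determinant dual to $\lambda$, and gauge transformations of determinant one. The same convention applies in dimension four. We quote two more facts.

\smallskip\noindent{\bf Gluing} (\cite{BD,D}; see also \cite[\S2]{BS}). Let $W$ be a connected, homology oriented cobordism between admissible pairs, containing a surface that joins the multicurves. Each $z\in\A(W)$ gives a map $I(W,z)$ of Floer groups. It is linear in $z$, is invariant under diffeomorphisms relative to the boundary, and satisfies
\[ I(W_2,z_2)\,I(W_1,z_1)=I(W_1\cup W_2,z_1z_2). \]
An outer end may be empty, with $I(\emptyset)=\C$. If $W_1\cup W_2$ is a closed manifold $X$ as above and the surface has class $c$, the composite is $D_{X,c}(z_1z_2)$.

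\smallskip\noindent{\bf Floer's exact triangle} (\cite{BD}, \cite[Theorem 2.1]{Sc}). Let $Y,Y',Y''$ be the fillings of a knot exterior along three slopes at pairwise distance one, with $Y'$ and $Y''$ in the appropriate order. Let $\lambda$ lie in the exterior, and let $\mu$ be the core of the filling $Y'$. If the three pairs are admissible, there is an exact sequence
\[ \cdots\to I(Y,\lambda)\to I(Y',\lambda\cup\mu)\to I(Y'',\lambda)\to I(Y,\lambda)\to\cdots \]
whose maps are induced by connected cobordisms.

\section{The Rational Blowdown Formula}

For a vector $\e$ of signs $\pm1$, write $|\e|$ for the sum of its entries. For $0\le l\le p-1$, let $\e^l\in\{\pm1\}^{p-1}$ have its first $l$ entries equal to $+1$ and the rest equal to $-1$. Call a class $\kappa$ in a manifold containing $C_p$ \emph{special} if, for some $l$,
\[ \kappa\cdot v_i=\e^l_i+|\e^l|\qquad(i=1,\dots,p-1). \]
For $p=2$, this says that $\kappa\cdot u_1=\pm2$. An element $w\in\Sym H_2$ defines a differential operator $\partial_w$ on $H_2$ with constant coefficients.

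\begin{thm}\label{basic}
There is an element $\omega_p\in\Sym H_2(C_p;\Q)$, depending only on $p$, with the following property. If $X$ is simply connected, has simple type and contains $C_p$, then $X_p$ has simple type and
\begin{equation}\label{operator}
\D_{X_p}=(\partial_{\omega_p}\D_X)\big|_{H_2(X^*)}.
\end{equation}
Explicitly, if $\D_X=\exp(Q/2)\sum a_s\exp(\kappa_s)$, then on $H_2(X_p)=H_2(X^*)$
\begin{equation}\label{explicit}
\D_{X_p}=2^{p-1}\exp(Q/2)\sum_{\kappa_s\ \mathrm{special}}a_s\exp(\kappa_s).
\end{equation}
\end{thm}

Formula \eqref{operator} is Theorem 5.1 of \cite{FS}, with the addition that the twisted series $\D_{X,c}$ allowed there are not needed. Formula \eqref{explicit} evaluates the universal coefficients. We first verify the formula for the model $N$, then bound a Floer group, and then combine the two.

\medskip
The factor $\exp(Q/2)$ is handled by the following notation. Let $M$ be a $4$-manifold and $P\in\Sym H_2(M)$. Put
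\[ [P]=\partial_P\exp\big(\alpha-Q(\alpha)/2\big)\big|_{\alpha=0}\ \in\ \Sym H_2(M). \]
We also regard $P$ as a polynomial function on the dual of $H_2(M)$. Thus $P(\kappa)$ makes sense for a class $\kappa$ in any closed manifold containing $M$, and it depends only on the restriction of $\kappa$ to $H_2(M)$. By interpolation, $P$ can be given any rational values at finitely many distinct restrictions. Suppose that a linear functional $\phi$ satisfies $\phi(\exp\alpha)=\exp(Q(\alpha)/2)\sum a_\kappa\exp(\kappa\cdot\alpha)$ on the homology of the larger manifold. Differentiation shows that, for $\eta$ orthogonal to $H_2(M)$,
\begin{equation}\label{select}
\phi([P]\exp\eta)=\exp(Q(\eta)/2)\sum a_\kappa P(\kappa)\exp(\kappa\cdot\eta).
\end{equation}

On $\#d\,\CPb$, with exceptional classes $E_1,\dots,E_d$, define a functional $\la\ \ra$ on $\Sym H_2$ by
\[ \la E_1^{k_1}\cdots E_d^{k_d}\ra=\beta_{k_1}(2)\cdots\beta_{k_d}(2). \]
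Equivalently, $\la\exp\alpha\ra=2^{-d}\exp(Q(\alpha)/2)\sum_\kappa\exp(\kappa\cdot\alpha)$, where $\kappa$ runs over the \emph{sign classes} $\pm E_1\pm\dots\pm E_d$. By Lemma~\ref{model} this applies to both $N$ and $N_p$. Let $P\in\Sym H_2(C_p)$ be any polynomial such that, for every sign class $\kappa$ of $N$,
\begin{equation}\label{P}
P(\kappa)=\begin{cases}2^{p-1}&\text{if $\kappa$ is special,}\\0&\text{otherwise.}\end{cases}
\end{equation}

\begin{lem}\label{signs}
\textup{(a)} For all $w'\in\Sym H_2(N^*)$ we have $\la[P]w'\ra_N=\la w'\ra_{N_p}$.

\textup{(b)} There are $w_1,\dots,w_{p^2}\in\Sym H_2(C_p)$ and $w'_1,\dots,w'_{p^2}\in\Sym H_2(N^*)$ with $\la w_iw'_j\ra_N=\delta_{ij}$.
\end{lem}

\begin{proof}
The sign classes of $N$ are $\kappa=\sum\e_ie_i+\sum\gamma_jg_j$, and those of $N_p$ are $\kappa_\gamma=\sum\gamma_jh_j$. By Lemma~\ref{model},
\[ \kappa\cdot v_i=\e_i+|\gamma|,\qquad \kappa\cdot y_j=\gamma_j-|\e|,\qquad \kappa_\gamma\cdot y_j=\gamma_j-|\gamma|. \]

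(a) If $\kappa$ is special, then $\e-\e^l$ is a constant vector for some $l$. This leaves two possibilities, and both give special classes.
\begin{itemize}
\item $\e=\e^l$ and $|\gamma|=|\e|$. Each nonconstant $\gamma$ occurs exactly once in this way, and $\kappa$ agrees with $\kappa_\gamma$ on $H_2(N^*)$.
\item $\e=\pm(1,\dots,1)$ and $\gamma=\mp(1,\dots,1)$. Each of the two constant $\gamma$ occurs once. Here $\kappa\cdot y_j=\mp p$, so $\kappa$ agrees with $\kappa_{-\gamma}$ on $H_2(N^*)$.
\end{itemize}
So restriction to $N^*$ is a bijection from the special sign classes of $N$ to the sign classes of $N_p$. Since $2^{p-1}\cdot2^{-2p}=2^{-(p+1)}$, formula \eqref{select} gives $\la[P]\exp\eta\ra_N=\la\exp\eta\ra_{N_p}$ for all $\eta\in H_2(N^*)$.

(b) Put $\rho(\kappa)=\sum_i\kappa\cdot v_i=(p-1)|\gamma|+|\e|$. Then
\[ (p-1)\sum_j\kappa\cdot y_j=\rho(\kappa)-p^2|\e|. \]
The parity of $|\e|$ is fixed. So the residue of $\rho(\kappa)$ mod $2p^2$ is determined by the restriction of $\kappa$ to $C_p$, and also by its restriction to $N^*$. The values of $\rho$ run from $-(p-1)(p+2)$ to $(p-1)(p+2)$ in steps of $2$. There are $p^2+p-1$ of them, so we can choose sign classes $\kappa^1,\dots,\kappa^{p^2}$ with distinct residues.

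Let $P_i\in\Sym H_2(C_p)$ equal $1$ on the sign classes that agree with $\kappa^i$ on $C_p$, and $0$ on the other sign classes. Define $P'_j\in\Sym H_2(N^*)$ in the same way. Then $P_i(\kappa)P'_j(\kappa)$ vanishes unless $i=j$ and $\kappa=\kappa^i$. By \eqref{select} we may take $w_i=2^{2p}[P_i]$ and $w'_j=[P'_j]$.
\end{proof}

We now let blowups act on Floer homology. Let $R=\C[x,b_0,b_1,\dots]$. On each $I(Y,\lambda)$, let $x$ act as $I([0,1]\times Y,\,x)$, and let $b_k$ act as $I(([0,1]\times Y)\#\CPb,\,E^k)$. These cobordisms carry the surface $[0,1]\times\lambda$ and the homology orientation of the cylinder. A marked point, or the center of a blowup, can be moved anywhere in a connected cobordism. Hence these operators commute with each other and with all cobordism maps. In other words, Floer groups are $R$-modules and cobordism maps are $R$-linear.

For $r\in R$, let $\bar r\in\C[x]$ be the result of substituting $\beta_k(x)$ for each $b_k$. Put $\chi(r)=\bar r(2)$ and $\m=\ker\chi$. A finite-dimensional $R$-module is the direct sum of its simultaneous generalized eigenspaces. Let $V(Y,\lambda)\subset I(Y,\lambda)$ be the summand belonging to $\chi$, that is, the subspace killed by a power of $\m$. Cobordism maps preserve these summands, and Floer's triangle stays exact on them.

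\begin{lem}\label{rank}
Let $(Y,\lambda)$ be admissible, let $L'$ be a lens space or $S^3$, and let $\lambda'\subset L'$ be a multicurve. Then
\[ \dim V(Y\#L',\lambda\cup\lambda')\le|H_1(L';\Z)|\cdot\dim V(Y,\lambda). \]
\end{lem}

\begin{proof}
Use induction on $m=|H_1(L';\Z)|$. If $m=1$, then $\lambda'$ bounds in $S^3$ and the two modules are isomorphic. Otherwise $L'$ is $m/q$ surgery on the unknot, with $0<q<m$. The fraction $m/q$ is the mediant of two Farey neighbors $m_1/q_1$ and $m_2/q_2$, where $1/0$ is allowed. Thus $m_1,m_2\ge1$ and $m_1+m_2=m$, and the three slopes are at pairwise distance one. Every pair in the corresponding triangle is admissible, because of the summand $Y$. Exactness and the inductive hypothesis give the bound $(m_1+m_2)\dim V(Y,\lambda)$.
\end{proof}

Fix an admissible pair $(Y,\lambda)$, and drop $\lambda$ from the notation. Let $W_C$ and $W_B$ be the boundary connected sums of $[0,1]\times Y$ with $C_p$ and with $B_p$, taken at the outgoing end. These are cobordisms from $Y$ to $Y\#L$. Let $W'$ be the boundary connected sum with $N^*$ at the incoming end, a cobordism from $Y\#L$ to $Y$. The added pieces have $b_1=b^+=0$, so all three cobordisms inherit the homology orientation of the cylinder. They carry the surface $[0,1]\times\lambda$. Write
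\[ \Phi_C(w)=I(W_C,w),\qquad\Phi_B=I(W_B,1),\qquad\Psi(w')=I(W',w'). \]

\begin{prop}\label{relative}
There are $r_0\in R$ with $\chi(r_0)=1$, and $r_1,\dots,r_{p^2}\in\m$, such that
\begin{equation}\label{rel}
\big(\Phi_B-\Phi_C([P])\big)\,r_0=\sum_{i=1}^{p^2}\Phi_C(w_i)\,r_i
\end{equation}
as maps $I(Y)\to I(Y\#L)$.
\end{prop}

\begin{proof}
The composites $W_C\cup W'$ and $W_B\cup W'$ are $([0,1]\times Y)\#N$ and $([0,1]\times Y)\#N_p$. By Lemma~\ref{model}, both are blown-up cylinders. Let $w\in\Sym H_2(C_p)$ and $w'\in\Sym H_2(N^*)$. Expanding in monomials in the exceptional classes, we see that $\Psi(w')\Phi_C(w)$ and $\Psi(w')\Phi_B$ are given by elements of $R$. The values of $\chi$ on these elements are $\la ww'\ra_N$ and $\la w'\ra_{N_p}$.

Let $V=V(Y)$, and consider the maps
\[ V^{\oplus p^2}\xrightarrow{\ \Phi\ }V(Y\#L)\xrightarrow{\ \Psi\ }V^{\oplus p^2} \]
with components $\Phi_C(w_i)$ and $\Psi(w'_j)$. By Lemma~\ref{signs}(b), $\Psi\Phi=1-T$ for a matrix $T$ with entries in $\m$. Such a matrix is nilpotent on $V^{\oplus p^2}$, so $\Phi$ is injective. By Lemma~\ref{rank} it is bijective. Therefore
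\[ \Phi\,(1+T+T^2+\cdots)\,\Psi=\text{identity on }V(Y\#L), \]
where the sum is finite.

Compose this identity with $\Delta=\Phi_B-\Phi_C([P])$. By Lemma~\ref{signs}(a), the column $\Psi\Delta$ has entries in $\m$. So $\Delta=\sum\Phi_C(w_i)r'_i$ on $V$, with each $r'_i\in\m$. Finally, choose $r_0\in R$ which has $\chi(r_0)=1$ and kills the finitely many other generalized eigenspaces of $I(Y)$. Then \eqref{rel} holds with $r_i=r'_ir_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{basic}]
Since $b^+(X^*)>0$, there is a connected surface in $X^*$ of positive genus and of self-intersection $d\ge3$. Blow up $d$ of its points. This gives manifolds $\tilde X$ and $\tilde X_p$, with exceptional spheres $E_1,\dots,E_d$ and a surface $\Sigma$ satisfying $\Sigma^2=0$ and $\Sigma\cdot E_i=1$. We use the bundle determined by the sphere $E_1$. The boundary $Y$ of $\Sigma\times D^2$, with the curve $\lambda=E_1\cap Y$, is admissible. Join $Y$ to $L$ by an arc missing $E_1$. We obtain decompositions
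\[ \tilde X=(\Sigma\times D^2)\cup_YW_C\cup_{Y\#L}Z,\qquad
\tilde X_p=(\Sigma\times D^2)\cup_YW_B\cup_{Y\#L}Z \]
with the same third piece $Z$.

The piece $Z$ carries only those classes which are orthogonal to $\Sigma$ and to $C_p$, but these suffice. Define a $\C[x]$-linear map $z\mapsto\tilde z$ on $\A(X^*)$ by comparing terms of equal degree in $\eta\in H_2(X^*)$ in
\[ \widetilde{\exp\eta}=\beta(x,t)^{-1}\,(E_1-E_2)\exp(\eta-tE_3),\qquad t=\eta\cdot\Sigma. \]
The classes $E_1-E_2$ and $\eta-tE_3$ are orthogonal to $\Sigma$ and to $C_p$, so $\tilde z$ lifts to $\A(Z)$. Since $\beta_0=1$ and $\beta$ is even in $t$, the blowup formula \eqref{blowup} gives
\[ D_{\tilde X,E_1}(\tilde zw)=D_X(zw)\quad(w\in\A(C_p)),\qquad D_{\tilde X_p,E_1}(\tilde z)=D_{X_p}(z). \]

Now compose \eqref{rel} with $I(\Sigma\times D^2,1)$ on one side and with $I(Z,\tilde z)$ on the other. Each factor $b_k$ becomes a blowup of the closed manifold, so by \eqref{blowup} it may be replaced with $\beta_k(x)$. Hence, for all $z\in\A(X^*)=\A(X_p)$,
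\begin{equation}\label{closed}
D_{X_p}(\bar r_0z)=D_X(\bar r_0[P]z)+\sum_{i=1}^{p^2}D_X(\bar r_iw_iz),
\end{equation}
where $\bar r_0(2)=1$ and $\bar r_i(2)=0$ for $i\ge1$.

Let $J\subset\C[x]$ be the ideal of polynomials $\varphi$ such that $D_{X_p}(\varphi z)=0$ for all $z$. By finite type, $J$ contains a power of $x^2-4$. It is invariant under $x\mapsto-x$, because $D_{X_p}$ is supported in a single degree mod $4$. So $J$ is generated by some $(x^2-4)^j$. Since $X$ has simple type, \eqref{closed} shows that $(x^2-4)\bar r_0\in J$. As $\bar r_0(2)=1$, we get $j\le1$. Thus $X_p$ has simple type.

Put $z=(1+\frac x2)\exp\eta$ in \eqref{closed}. Modulo $x^2-4$ we have $(1+\frac x2)\,\bar r_i(x)\equiv(1+\frac x2)\,\bar r_i(2)$. So the sum drops out, and
\begin{equation}\label{final}
\D_{X_p}(\eta)=D_X\big((1+\tfrac x2)[P]\exp\eta\big)=(\partial_{[P]}\D_X)(\eta).
\end{equation}
This holds for every $P$ satisfying \eqref{P} on the sign classes of $N$. That condition does not involve $X$. Fixing one such $P$ and setting $\omega_p=[P]$ proves \eqref{operator}. To get \eqref{explicit}, choose instead a $P$ which satisfies \eqref{P} on the basic classes of $X$ as well, and apply \eqref{select} to \eqref{final}.
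\end{proof}

\section{The Donaldson Series of Elliptic Surfaces}

It remains to apply \eqref{explicit} to the configuration of Example 2.

\begin{prop}\label{logformula}
Let $S$ be simply connected and of simple type, with $\D_S=\exp(Q/2)\sum a_s\exp(\kappa_s)$. Suppose that $X=S\#(p-1)\CPb$ contains $C_p$ with $v_i=f-e-e_i$, where $f\in H_2(S;\Z)$ is orthogonal to every $\kappa_s$. Then $X_p$ has simple type and
\[ \D_{X_p}=\exp(Q/2)\,\frac{\sinh(f)}{\sinh(f/p)}\sum a_s\exp(\kappa_s). \]
\end{prop}

\begin{proof}
By \eqref{blowup}, $X$ has simple type. Its basic classes are $\kappa_s+\sum\e_ie_i$, with coefficients $2^{1-p}a_s$. Such a class takes the value $\e_i+|\e|$ on $v_i$. These values add up to $p|\e|$, so they determine $\e$. Hence the class is special exactly when $\e$ is one of $\e^0,\dots,\e^{p-1}$.

If $\eta\in H_2(X^*)$, the equations $v_i\cdot\eta=0$ give $e_i\cdot\eta=(f\cdot\eta)/p$ for all $i$. Since $|\e^l|=2l-p+1$, Theorem~\ref{basic} multiplies each term $a_s\exp(\kappa_s)$ by
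\[ \sum_{l=0}^{p-1}\exp\big((2l-p+1)f/p\big)=\frac{\sinh(f)}{\sinh(f/p)}.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $n\ge2$ the surface $E(n)$ has simple type, and
\[ \D_{E(n)}=\exp(Q/2)\sinh^{n-2}(f) \]
by \cite{KM,FSstructure,Li}. We carry along the homology orientation for which this holds. The surface $E(n;p,q)$ is obtained from $E(n)$ by logarithmic transforms of orders $p$ and $q$. As a smooth manifold with a fiber class, it does not depend on the choices made \cite[\S8.3]{GS}. So we may start from a fibration with $12n$ nodal fibers.

Lemma~\ref{log} and Proposition~\ref{logformula} show that the transform of order $p$ multiplies the series by $\sinh(f)/\sinh(f_p)$. For $p=1$ there is nothing to do. The resulting surface $E(n;p)$ is simply connected and of simple type, it still has nodal fibers, and its basic classes are rational multiples of $f$. So the same two results apply to it, and the transform of order $q$ contributes the factor $\sinh(f)/\sinh(f_q)$.
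\end{proof}

\end{document}
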